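\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{question}{Question}[section]
\newtheorem{lem}[question]{Lemma}
\newtheorem{cor}[question]{Corollary}
\newtheorem{prop}[question]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[question]{Remark}

\newcommand{\imm}{\looparrowright}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The range of immersed but not embedded classes]{The exact range of immersed but not embedded homology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{immersion, embedding, Thom space, double points, bordism}

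\begin{abstract}
We determine all pairs $(m,k)$ for which some closed oriented $(m{+}k)$-manifold has an $m$-dimensional integral homology class which is immersed but not embedded. Such classes exist in every codimension $k\ge3$. Their least dimension is $k+4$ if $k$ is of the form $2^j-2$, $2^j-1$, $2^j$ or $2^j+1$, and is $k+2$ otherwise. In particular, the examples of Crowley and Grant in codimensions $3$ and $11$ have the least possible dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper determines when immersed submanifolds represent more integral homology classes than embedded ones. Manifolds are smooth, and are closed and oriented unless we say otherwise. Omitted coefficients are integral, and reduction of coefficients is left out of the notation. The letter $N$ denotes a connected manifold of dimension $n=m+k$, where $k\ge1$. A class $z\in H_m(N)$ is \emph{immersed} if $z=f_*[M]$ for an immersion $f\colon M\imm N$ of a possibly disconnected $m$-manifold, and \emph{embedded} if there is such an $f$ which is an embedding. We call $m$ the dimension and $k$ the codimension of $z$.

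Answering a question of Zhenhua Liu, Crowley and Grant \cite{CG} showed that these two notions differ. They found immersed but not embedded classes with $(m,k)=(7,3)$ and $(m,k)=(13,11)$, and products with spheres give all larger $m$ in these two codimensions. This raises the following question.

\begin{question}
For which pairs $(m,k)$ is there a class of dimension $m$ and codimension $k$ which is immersed but not embedded?
\end{question}

\noindent
Our main result is a complete answer. Call an integer $k\ge3$ \emph{exceptional} if $k$ or $k+2$ has the form $2^j$ or $2^j+1$ with $j\ge2$. The exceptional integers are
\[
3,4,5,\quad 6,7,8,9,\quad 14,15,16,17,\quad 30,31,32,33,\quad\dots .
\]

\begin{thmA}\label{thmA}
There is a closed oriented $(m{+}k)$-manifold with an $m$-dimensional homology class which is immersed but not embedded if and only if $k\ge3$ and
\[
m\ \ge\ \mu(k):=\begin{cases} k+4 & \text{if $k$ is exceptional,}\\ k+2 & \text{otherwise.}\end{cases}
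\]
\end{thmA}

The first values of $\mu$ are as follows. Note that $\mu$ is not monotone.
\[
\begin{array}{c|cccccccccccccccc}
k&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18\\ \hline
\mu(k)&7&8&9&10&11&12&13&12&13&14&15&18&19&20&21&20
\end{array}
\]

A sum of two embedded classes is immersed, by taking a disjoint union, and all our examples are of this kind. To describe them, let $\zeta$ be an oriented rank $k$ vector bundle over $S^d$. Let $Y=S(\zeta\oplus\eps)$, where $\eps$ is a trivial line bundle, and regard $S^d$ as a submanifold of $Y$ by means of a unit section of $\eps$. Put
\[
N_\zeta=Y\times S^k,\qquad z_\zeta=[S^d\times S^k]+[Y\times\mathrm{pt}]\in H_{k+d}(N_\zeta).
\]

\begin{thmA}\label{thmB}
Let $k\ge3$.
\begin{enumerate}
\item If $k$ is not exceptional and $\zeta$ is the non-trivial bundle over $S^2$, then $z_\zeta$ is not embedded.
\item If $k$ is odd and $\zeta$ is a bundle over $S^4$ with $p_1(\zeta)$ not divisible by $3$, then $z_\zeta$ is not embedded.
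\item If $k$ is even, then some $(2k{+}4)$-manifold has a torsion class of dimension $k+4$ which is a sum of two embedded classes but is not embedded.
\end{enumerate}
\end{thmA}

\begin{cor}\label{cor:subgroup}
The embedded classes form a subgroup of $H_m(N)$ for every $(m{+}k)$-manifold $N$ if and only if $k\le2$ or $m<\mu(k)$.
\end{cor}

To show that these examples have the least possible dimension, we use two invariants of an arbitrary map $f\colon M^m\to N^{m+k}$. Let $\nu_f=f^*TN-TM$ be its virtual normal bundle and $f_!$ its Gysin homomorphism. For a stable characteristic class $\alpha$ we abbreviate $f_!(\alpha(\nu_f))$ to $f_!(\alpha)$. Let $x=f_!(1)\in H^k(N)$ be the Poincar\'e dual of $f_*[M]$, and put
\begin{align*}
\Phi(f)&=x\,Sq^2x+f_!(w_2w_k)\in H^{2k+2}(N;\Z_2),\\
\Psi(f)&=f_!(w_2w_{k+1})\in H^{2k+3}(N;\Z_2).
\end{align*}
These depend only on the class of $f$ in the oriented bordism group $\Omega_m(N)$.

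\begin{thmA}\label{thmC}
Let $k\ge3$ and $m\le k+3$. If $m=k+3$ and $k\equiv0,1\pmod4$, assume that $N$ is not spin. Then the class of a map $f\colon M\to N$ in $\Omega_m(N)$ contains an embedding if and only if $\Phi(f)=0$ and $\Psi(f)=0$.
\end{thmA}

For $m\le k+1$ both invariants vanish for degree reasons. In the exceptional codimensions we gain two more dimensions, by changing the bordism class of an immersion while keeping its homology class.

\begin{thmA}\label{thmD}
If $k$ is exceptional and $m\le k+3$, then every immersed class of dimension $m$ and codimension $k$ is embedded.
\end{thmA}

\begin{rem}
The manifolds in parts (1) and (2) of Theorem~\ref{thmB} are simply connected and have torsion-free homology. Those in part (3) come from a bordism argument and are not explicit. We do not address the other gap studied in \cite{CG}, between Steenrod representable classes and immersed classes.
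\end{rem}

\subsection{Background}
Thom \cite{Thom} proved that $z\in H_m(N)$ is embedded if and only if its Poincar\'e dual is pulled back from the Thom class $t\in H^k(MSO_k)$, and deduced that all classes of codimension $1$ or $2$ are embedded. He also asserted that all classes of dimension at most $6$ are embedded. A proof in dimension $6$ was given recently by Crowley, Grant and Upmeier \cite{CGU}. Their theorem covers the cases $m\le 6$ of Theorem~\ref{thmA}, although our argument does not use it. Bohr, Hanke and Kotschick \cite{BHK} showed that the generators of $H_7(Sp_2)$ are not embedded, using the mod $3$ class $xP^1x$. We use their obstruction for Theorem~\ref{thmB}(2).

Crowley and Grant \cite{CG} showed that these generators are immersed. In codimension $11$ they found, with computer assistance, a relation which expresses $xSq^2x$ in terms of Steenrod operations whenever $x$ is dual to an embedded class. They also interpreted their obstruction through Whitney's double point formula. The invariant $\Phi$, together with Lemma~\ref{lem:c} below, gives a relation of this type in every codimension.

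That classes such as $\Phi$ and $\Psi$ vanish on embeddings is classical. Brown \cite{Brown} studied the corresponding characteristic numbers for unoriented maps, up to bordism of both source and target. Bordism groups of oriented immersions and embeddings in Euclidean space, in the first few unstable dimensions, were computed by Koschorke \cite{Koschorke} and Pastor \cite{Pastor}. Powers of two already appear in those computations, and Pastor's results guided the choice $k=11$ in \cite{CG}. The underlying phenomenon is that the normal Stiefel--Whitney number $\bar w_2\bar w_{r-2}$ of an $r$-manifold can be non-zero only for $r=2^j$ or $2^j+1$; see Mahowald and Peterson \cite{MaP} and Massey and Peterson \cite{MP}. In a general ambient manifold this number matters twice, for $r=k+2$ and for $r=k$, and this accounts for the four exceptional families.

\subsection*{Outline}
Section~\ref{S:B} contains the examples of Theorem~\ref{thmB}. In Section~\ref{S:C} we prove Theorem~\ref{thmC} by comparing $MSO_k$ with the $k$-th space of the $\Omega$-spectrum of $MSO$. Section~\ref{S:double} computes $\Phi$ from the double points of an immersion, and gives a geometric way of removing double points which applies in the spin case excluded from Theorem~\ref{thmC}. Theorems~\ref{thmA} and~\ref{thmD} and Corollary~\ref{cor:subgroup} are proved in Section~\ref{S:AD}.

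\section{Proof of Theorem B}\label{S:B}

We use the following standard properties of Gysin homomorphisms, which hold mod $2$ without orientations:
\begin{equation}\label{eq:gysin}
f_!(f^*y\cdot a)=y\cdot f_!(a),\qquad Sq\,f_!(a)=f_!\big(Sq(a)\,w(\nu_f)\big).
\end{equation}
In particular $Sq^2x=f_!(w_2)$, and $Sq^1$ commutes with $f_!$ if $\nu_f$ is orientable. If $f$ is an embedding then $f^*x$ is the Euler class $e$ of its normal bundle, so
\begin{equation}\label{eq:emb}
f_!(a)\,f_!(b)=f_!(e\,ab)\qquad\text{for all classes $a,b$ on $M$,}
\end{equation}
up to a sign which will play no role. Since also $w_{k+1}(\nu_f)=0$, we have $\Phi(f)=0$ and $\Psi(f)=0$ for every embedding $f$.

Let $s_r\in H^r(BSO;\Z_2)$ be the $r$-th power sum of the Stiefel--Whitney roots. It is additive under Whitney sums, and
\begin{equation}\label{eq:s}
s_r=Sq^1s_{r-1}\qquad\text{for even } r.
\end{equation}

\begin{lem}\label{lem:c}
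Define $c_r\in H^r(BSO;\Z_2)$ by
\[
c_r=\begin{cases} w_2^{r/2} & \text{if $r\ge2$ is a power of $2$,}\\ s_r & \text{if $r$ is a sum of two distinct powers of $2$,}\\ 0&\text{otherwise.}\end{cases}
\]
Then for every map $f$ of oriented manifolds, of any codimension, and every $i\ge0$,
\[
f_!(w_2w_i)=\sum_{r\le i+2} Sq^{i+2-r}f_!(c_r).
\]
\end{lem}

\begin{proof}
The total square is a ring automorphism of the completed cohomology ring, and $Sq^{-1}(y)=\sum_{a\ge0}y^{2^a}$ when $y$ has degree one. Writing $w_2=\sum_{i<l}y_iy_l$ in terms of the roots, we obtain
\[
Sq^{-1}(w_2)=\sum_{a\ge0}w_2^{2^a}+\sum_{0\le a<b}\big(s_{2^a}s_{2^b}+s_{2^a+2^b}\big).
\]
In $BSO$ we have $s_{2^a}=w_1^{2^a}=0$. Hence $c=\sum_rc_r$ satisfies $Sq(c)=w_2$, and \eqref{eq:gysin} gives $Sq\,f_!(c)=f_!(w_2w)$. The lemma is a homogeneous component of this equation.
\end{proof}

\begin{rem}
Lemma~\ref{lem:c}, equation \eqref{eq:s} and the relation $Sq^3Sq^3=Sq^5Sq^1$ give $f_!(w_2w_4)=Sq^4Sq^2x+Sq^2f_!(p_1)$. So $\Psi$ for $k=3$ and $\Phi$ for $k=4$ are the secondary obstructions found in \cite[Theorem 1.2]{CGU}.
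\end{rem}

For parts (1) and (2) of Theorem~\ref{thmB}, write the Poincar\'e dual of $z_\zeta$ as $x=x_1+x_2$. Here $x_1$ is pulled back from the dual of $S^d\subset Y$, and $x_2$ from a generator of $H^k(S^k)$. The normal bundle of $S^d$ in $Y$ is $\zeta$. Let $y$ be the pullback of a generator of $H^d(S^d)$. Then $yx_1x_2$ generates the top cohomology group of $N_\zeta$, while $yx_1^2=0$ because it is pulled back from the $(k{+}d)$-manifold $Y$.

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
We have $Sq^2x=yx_1$, so $xSq^2x=yx_1x_2\neq0$. The tangent bundle of $N=N_\zeta$ is stably the pullback of $\zeta$. Thus the total Stiefel--Whitney class and the total Wu class of $N$ both equal $1+y$. For any map $f\colon M\to N$ representing $z_\zeta$, Lemma~\ref{lem:c} therefore gives
\[
\la f_!(w_2w_k),[N]\ra=\la c_{k+2}(\nu_f)+f^*y\cdot c_k(\nu_f),[M]\ra .
\]
Let $r$ be $k$ or $k+2$. As $k$ is not exceptional, either $c_r=0$, or $r$ is even and $c_r=s_r=Sq^1s_{r-1}$. Since $Sq^1y=0$, the class being evaluated on $[M]$ is in the image of $Sq^1$. It vanishes because $M$ is orientable. Hence $\Phi(f)\ne0$, and $f$ is not an embedding.
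\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
We work mod $3$, as in \cite{BHK}. Wu's formula $P^1t=p_1t$ \cite[Theorem 19.7]{MS} gives $P^1x=\pm yx_1$, so $xP^1x\neq0$. If $z_\zeta$ were represented by an embedding $f$, then \eqref{eq:emb} would give $xP^1x=f_!(1)f_!(p_1)=\pm f_!(e\,p_1)$. This is zero mod $3$, because the Euler class of a bundle of odd rank satisfies $2e=0$.
\end{proof}

Bundles as in part (2) exist for all $k\ge3$: the bundle of self-dual $2$-forms on $S^4$ has rank $3$ and Pontryagin number $\pm4$, and we may add trivial bundles to it.

Part (3) uses a different obstruction.

\begin{lem}\label{lem:torsion}
If $\dim N=2k+4$ and $x\in H^k(N)$ is dual to an embedded torsion class, then $(Sq^2x)^2=0$.
\end{lem}

\begin{proof}
Let $f$ be a representing embedding. Since $p_1$ reduces to $w_2^2$, equation \eqref{eq:emb} shows that $(Sq^2x)^2=f_!(e\,w_2^2)$ is the reduction of $x\cdot f_!(p_1)$. This is a torsion element of $H^{2k+4}(N)\cong\Z$, so it is zero.
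\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(3)]
For an oriented rank $k$ bundle $\nu$ over a manifold $Z$, the Thom isomorphism gives a class $[Z,\nu]\in H_{\dim Z+k}(MSO_k)$ with $\la t\alpha,[Z,\nu]\ra=\la\alpha(\nu),[Z]\ra$. Let $H$ denote the hyperplane bundle over a complex projective space. Over $Z=(\CP^1)^{k/2-1}\times\CP^3$, let $\nu$ be the sum of the hyperplane bundles of the $k/2$ factors. Then $\la e\,p_1(\nu),[Z]\ra=1$, and $e(\nu)^2=0$ since $k\ge4$. Put $T=MSO_k\times MSO_k$ and
\[
\omega=[\CP^2,H\oplus\eps^{k-2}]\times[\mathrm{pt},\eps^k]-[Z,\nu]\times[*]\in H_{2k+4}(T),
\]
where $[*]\in H_0(MSO_k)$ is the class of the basepoint. The two terms have bidegrees $(k+4,k)$ and $(2k+4,0)$. Let $x=t\times1+1\times t\in H^k(T)$. Then
\[
\la (Sq^2x)^2,\omega\ra=\la t^2w_2^2\times1+1\times t^2w_2^2,\omega\ra=1\in\Z_2 .
\]

We claim that $x\cap\omega=0$ in $H_{k+4}(T;\Q)$. A basis of $H^{k+4}(T;\Q)$ consists of $tp_1\times1$ and $1\times tp_1$, together with $t^2\times1$, $t\times t$ and $1\times t^2$ when $k=4$. We have
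\[
\la x\cdot(tp_1\times1),\omega\ra=\la p_1(H),[\CP^2]\ra-\la e\,p_1(\nu),[Z]\ra=0,
\]
and $x\cdot(1\times tp_1)$ vanishes on $\omega$ by bidegree. When $k=4$, the pairings for the three further classes are sums of multiples of $\la e(H\oplus\eps^2),[\CP^2]\ra$ and $\la e(\nu)^2,[Z]\ra$, which are both zero. This proves the claim.

Let $W$ be the homotopy fibre of $x\colon T\to K(\Q,k)$. The fibre of $W\to T$ is $K(\Q,k-1)$. As $k-1$ is odd, its reduced integral homology is $\Q$, concentrated in degree $k-1$. So the Serre spectral sequence yields a Gysin sequence
\[
H_{2k+4}(W)\longrightarrow H_{2k+4}(T)\xrightarrow{\ x\cap\ }H_{k+4}(T;\Q),
\]
and $\omega$ lifts to $H_{2k+4}(W)$. Every integral homology class has an odd multiple which is the image of the fundamental class of a manifold \cite[\S15]{CF}. Applying this to the lift and choosing a suitable component, we obtain a connected $(2k{+}4)$-manifold $N$ and a map $N\to W$ such that $(Sq^2x)^2$ pulls back non-trivially to $N$.

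The pullback of $x$ to $N$ vanishes rationally, so it is a torsion class. By Thom's criterion it is dual to a sum of two embedded classes. By Lemma~\ref{lem:torsion} this sum is not embedded.
\end{proof}

\section{Proof of Theorem C}\label{S:C}

Fix $k\ge3$. Let $P=\operatorname{colim}_\ell\Omega^\ell MSO_{k+\ell}$, and let $j\colon MSO_k\to P$ be the natural map, which we take to be an inclusion. Both spaces are $(k{-}1)$-connected and of finite type. The Pontryagin--Thom construction identifies $\Omega_m(N)$ with $[N,P]$ \cite{Atiyah}; write $\hat f\colon N\to P$ for the map corresponding to $f$. The bordism class of $f$ contains an embedding if and only if $\hat f$ lifts through $j$ up to homotopy.

A class $\alpha\in H^i(BSO;R)$ determines, by the Thom isomorphism, a cohomology class of the spectrum $MSO$, and hence a class $u(\alpha)\in H^{k+i}(P;R)$. These satisfy
\[
\hat f^*u(\alpha)=f_!(\alpha),\qquad j^*u(\alpha)=t\alpha,
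\]
and mod $2$ we have $Sq\,u(\alpha)=u(Sq(\alpha)w)$. In this section we put $x=u(1)$, so that $Sq^2x=u(w_2)$, and
\[
\Phi=x\,u(w_2)+u(w_2w_k),\qquad \Psi=u(w_2w_{k+1}).
\]
Let $C=P/MSO_k$ and $q=2k+2$. The map $j^*$ is onto mod $2$, so we may identify $\wt H^*(C;\Z_2)$ with its kernel.

\begin{lem}\label{lem:two}
The groups $\wt H^i(C;\Z_2)$ vanish for $i<q$. The class $\Phi$ is a basis in degree $q$, and $Sq^1\Phi,\Psi$ is a basis in degree $q+1$. In degree $q+2$ we have $Sq^1\Psi\ne0$, and:
\begin{enumerate}
\item if $k\equiv2,3\pmod4$, then $Sq^2\Phi$ and $Sq^1\Psi$ are linearly independent;
\item if $k\equiv0,1\pmod4$, then $Sq^2\Phi=k\,Sq^1\Psi$.
\end{enumerate}
\end{lem}

\begin{proof}
At the prime $2$ the spectrum $MSO$ is a wedge of Eilenberg--MacLane spectra of types $\Z$ and $\Z_2$ \cite{Wall}. So $P$ is $2$-locally a product of $K(\Z,k)$ and spaces $K(\Z,l)$, $K(\Z_2,l)$ with $l\ge k+4$. Consider the classes $Sq^I\iota_l$, where $\iota_l$ is the fundamental class of one of these factors and $I$ is admissible, not ending in $1$ if the factor is integral. They are the images under $u$ of a basis of $H^*(BSO;\Z_2)$. By Serre's theorem \cite{Serre}, those with excess $e(I)>l$ vanish, and the products of distinct ones with $e(I)\le l$ form a basis of $H^*(P;\Z_2)$.

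If $I=(i_1,I')$, then $Sq^I\iota_l$ has degree $l+e(I)+2|I'|$. So in degrees at most $2k+4$, the only classes with $e(I)>l$ are $Sq^ix=u(w_i)$ with $i>k$. Therefore, in these degrees, $\wt H^*(P;\Z_2)$ has a basis consisting of
\begin{itemize}
\item the classes $u(\beta)$, where $\beta$ is a monomial in $w_2,w_3,\dots$ which is not one of $w_{k+1},w_{k+2},\dots$;
\item the products $x\,u(\alpha)$ with $\alpha\in\{w_2,w_3,w_2^2,w_4\}$, where $w_4$ is omitted if $k=3$.
\end{itemize}
Now $j^*(x\,u(\alpha))=t\alpha w_k$, and the kernel of $H^*(BSO;\Z_2)\to H^*(BSO_k;\Z_2)$ is the ideal $(w_{k+1},w_{k+2},\dots)$. So in these degrees $\ker j^*$ has a basis consisting of the classes $x\,u(\alpha)+u(\alpha w_k)$ and those $u(\beta)$ in the list for which $\beta$ lies in this ideal. There are none below degree $q$. In degree $q$ we have $\Phi$. In degree $q+1$ we have $\Psi$ and $x\,u(w_3)+u(w_3w_k)$. In degree $q+2$ the basis includes
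\[
D=u(w_2w_{k+2}),\qquad D'=u(w_3w_{k+1}).
\]

Wu's formulae in $BSO$ read $Sq^1w_i=(i-1)w_{i+1}$ and $Sq^2w_i=w_2w_i+\binom{i-1}2w_{i+2}$. They give
\[
Sq^1\Phi=x\,u(w_3)+u(w_3w_k)+(k-1)\Psi,\qquad Sq^1\Psi=D'+kD .
\]
Since $Sq^1x=0$ and $Sq^2Sq^2=Sq^3Sq^1$, we also have
\begin{align*}
Sq^2(xSq^2x)&=(Sq^2x)^2=Sq^{k+2}u(w_2)=D+D'+u(w_2^2w_k),\\
Sq^2u(w_2w_k)&=u(w_2^2w_k)+(k-1)D'+\tbinom{k-1}2D .
\end{align*}
Hence $Sq^2\Phi=kD'+\big(1+\binom{k-1}2\big)D$. For $k\equiv0,1,2,3\pmod 4$, the pair $(Sq^2\Phi,Sq^1\Psi)$ is respectively
\[
(0,\,D'),\qquad(D+D',\,D+D'),\qquad(D,\,D'),\qquad(D',\,D+D'),
\]
which proves the lemma.
\end{proof}

\begin{lem}\label{lem:odd}
If $p$ is an odd prime, then $\wt H^i(C;\Z_p)=0$ for $i\le q+1$.
\end{lem}

\begin{proof}
The space $\wt H^*(MSO_k;\Z_p)$ is spanned by classes $t\alpha=j^*u(\alpha)$ and $te\alpha=j^*(x\,u(\alpha))$, where $\alpha$ is a monomial in the Pontryagin classes. So $j^*$ is onto mod $p$, and it suffices to show that $P$ and $MSO_k$ have the same mod $p$ Betti numbers in degrees at most $2k+3$.

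The homology of $MSO_k$ has no $p$-torsion. The same is true of $P$: the $p$-localisation of $MSO$ is a wedge of suspensions of $BP$ \cite{BP}, and the spaces of the $\Omega$-spectrum of $BP$ have torsion-free $\Z_{(p)}$-homology, by a theorem of Wilson \cite{Wilson}. So we may compare rational Betti numbers instead.

The ring $H^*(P;\Q)$ is free graded-commutative on the classes $u(\alpha)$, with $\alpha$ a Pontryagin monomial. In positive degrees at most $2k+3$, a basis is given by the $u(\alpha)$ with $|\alpha|\le k+3$, together with $x^2$ if $k$ is even. Their images $t\alpha$ and $te$ form a basis of $\wt H^*(MSO_k;\Q)$ in the same range. Indeed, the first relation among the Pontryagin classes and $e$ in $H^*(BSO_k;\Q)$, other than $e=0$ for odd $k$, has degree $2k$ for even $k$ and degree $2k+2$ for odd $k$, and this exceeds $k+3$.
\end{proof}

\begin{lem}\label{lem:BM}
If $n\le 2k+3$, then a map $N\to P$ lifts through $j$ whenever its composite with $P\to C$ is null-homotopic.
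\end{lem}

\begin{proof}
By Lemmas~\ref{lem:two} and~\ref{lem:odd} and the Hurewicz theorem, the pair $(P,MSO_k)$ is $(2k{+}1)$-connected. Since $MSO_k$ is $(k{-}1)$-connected, homotopy excision \cite[Proposition 4.28]{Hatcher} shows that $\pi_i(P,MSO_k)\to\pi_i(C)$ is bijective for $i\le3k$ and surjective for $i=3k+1$. Thus the map from $MSO_k$ to the homotopy fibre of $P\to C$ is $3k$-connected. As $n\le2k+3\le3k$, every map from $N$ to this fibre lifts to $MSO_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Necessity was noted in Section~\ref{S:B}. Suppose that $\Phi(f)$ and $\Psi(f)$ vanish, and let $\gamma\colon N\to C$ be the composite of $\hat f$ with $P\to C$. By Lemma~\ref{lem:BM} it is enough to show that $\gamma$ is null-homotopic. We know that $n\le q+1$, and that the composite of $\gamma$ with
\[
(\Phi,\Psi)\colon C\longrightarrow K:=K(\Z_2,q)\times K(\Z_2,q+1)
\]
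is null-homotopic. Write $\iota,\iota'$ for the fundamental classes of $K$. The mod $2$ cohomology of $K$ has bases $\{\iota\}$, $\{Sq^1\iota,\iota'\}$ and $\{Sq^2\iota,Sq^1\iota'\}$ in degrees $q$, $q+1$ and $q+2$. Recall that a map of simply connected spaces of finite type is $(q{+}2)$-connected if, for every prime $p$, it is bijective on mod $p$ cohomology in degrees at most $q+1$ and injective in degree $q+2$.

If $k\equiv2,3\pmod4$, Lemmas~\ref{lem:two} and~\ref{lem:odd} show that $C\to K$ is $(q{+}2)$-connected. Hence $[N,C]\to[N,K]$ is injective and $\gamma$ is null-homotopic.

If $k\equiv0,1\pmod4$, the kernel in degree $q+2$ is generated by $\kappa=Sq^2\iota+kSq^1\iota'$. Let $K'$ be the homotopy fibre of $\kappa\colon K\to K(\Z_2,q+2)$, and choose a lift $C\to K'$. Both $\kappa$ and $Sq^1\kappa=Sq^3\iota$ are non-zero. So the Serre exact sequence shows that the mod $2$ cohomology of $K'$ agrees with that of $K$ in degrees at most $q+1$, and is $H^{q+2}(K;\Z_2)/\la\kappa\ra$ in degree $q+2$. Hence $C\to K'$ is $(q{+}2)$-connected, and it suffices to show that the composite $N\to K'$ is null-homotopic.

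This composite factors through the fibre $K(\Z_2,q+1)$ of $K'\to K$, so it comes from a class in $H^{q+1}(N;\Z_2)$. It is null-homotopic if that class lies in the image of $\Omega\kappa\colon[N,\Omega K]\to H^{q+1}(N;\Z_2)$, and this image contains $Sq^2H^{q-1}(N;\Z_2)$. If $n\le q$, the target is zero. If $n=q+1$, then $Sq^2$ is multiplication by $w_2(N)$, which is non-zero by hypothesis, so $Sq^2$ is onto by Poincar\'e duality.
\end{proof}

\section{Immersions and the removal of their double points}\label{S:double}

In this section $k\ge4$ and $k\le m\le k+3$, and $f\colon M\imm N$ is a self-transverse immersion. Since $m<2k$, it has no triple points. Its double points form a closed submanifold $g\colon F\hookrightarrow N$ of dimension $m-k\le3$, which need not be orientable or connected. The preimage $i\colon\wt F\hookrightarrow M$ is a double cover $\pi\colon\wt F\to F$. We write $\tau$ for the covering involution, $L$ for the associated real line bundle over $F$, and $\lambda=w_1(L)$.

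Let $E$ be the restriction to $\wt F$ of the oriented normal bundle of $f$. The normal bundle $\xi$ of $F$ in $N$ has fibres $\xi_{\pi(p)}=E_p\oplus E_{\tau p}$. Put
\[
a=\pi_!\,w_2(E)\in H^2(F;\Z_2).
\]

\begin{lem}\label{lem:dp}
We have $w_1(\xi)=k\lambda$, $w_2(\xi)=a+\binom k2\lambda^2$ and $\lambda a=0$. Moreover $\Phi(f)=g_!(a)$.
\end{lem}

\begin{proof}
It suffices to prove the first two formulae in the universal example, with base $(BSO_k\times BSO_k)\times_{\Z_2}S^\infty$. Its mod $2$ cohomology is spanned by $\lambda$ in degree $1$ and by $\lambda^2$ and $a$ in degree $2$. On the fibre $BSO_k\times BSO_k$, both $a$ and $w_2(\xi)$ restrict to $w_2\times1+1\times w_2$, and $\lambda$ restricts to zero. On the section $\R P^\infty$ given by the basepoint, $a$ restricts to zero and $\xi$ to $\eps^k\oplus kL$. This determines the coefficients. Next, $\lambda a=\pi_!(\pi^*\lambda\cdot w_2(E))=0$ because $\pi^*\lambda=0$.

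Finally, Whitney's formula (see \cite{Herbert} or \cite[Section 5]{CG}) states that $f^*x=w_k(\nu_f)+i_!(1)$ mod $2$. Hence
\[
\Phi(f)=f_!\big(w_2(\nu_f)(f^*x+w_k(\nu_f))\big)=f_!\,i_!\,w_2(E)=g_!(a).\qedhere
\]
\end{proof}

The next result applies the familiar smoothing of a transverse double point fibrewise over $F$. For related constructions in codimensions $1$ and $2$, see \cite{Nagy}.

\begin{prop}\label{prop:neck}
If $a=0$, then $f_*[M]$ is embedded.
\end{prop}

\begin{proof}
By the Gysin sequence of the double cover, $w_2(E)=\pi^*b$ for some $b\in H^2(F;\Z_2)$. For $r\ge3$ the map $w_2\colon BSO_r\to K(\Z_2,2)$ is $4$-connected, so oriented rank $r$ bundles over a complex of dimension at most $3$ are classified by $w_2$. Choose an oriented bundle $\eta$ of rank $k-1$ over $F$ with $w_2(\eta)=b$. The bundle $\pi^*L$ is canonically trivial, and we obtain an isomorphism of oriented bundles
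\[
E\cong\pi^*\big(\eta\oplus L^{\otimes(k+1)}\big).
\]
Transporting a metric and the covering involution to $E$, we get a smooth family of isometries $\varphi_p\colon E_p\to E_{\tau p}$ with $\varphi_{\tau p}=\varphi_p^{-1}$. Each $\varphi_p$ has sign $(-1)^{k+1}$ with respect to the orientation of $E$.

Identify a tubular neighbourhood $V$ of $F$ with $\xi$ in such a way that $f(M)$ meets each fibre $E_p\oplus E_{\tau p}$ in the union of the two summands. Choose a smooth properly embedded curve $\Gamma\cong\R$ in the closed positive quadrant of $\R^2$ which avoids the origin, is symmetric under exchange of the coordinates, and agrees with the two half-axes outside the unit disc. In each fibre, replace the union of the two summands by
\[
\big\{(rv,\,r'\varphi_pv)\ :\ v\in E_p,\ |v|=1,\ (r,r')\in\Gamma\big\}\cong S^{k-1}\times\R .
\]
This set is unchanged if $p$ is replaced by $\tau p$, by the symmetry of $\Gamma$ and the identity $\varphi_{\tau p}=\varphi_p^{-1}$. The result is a closed embedded submanifold $M_1\subset N$ which agrees with $f(M)$ outside the unit disc bundle of $\xi$.

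We check that the orientation of $f(M)$ outside this disc bundle extends over $M_1$. Fix a local orientation $o_F$ of $F$, and let $n_1,n_2$ be the given orientations of $E_p,E_{\tau p}$. The sheet with fibre $E_p$ has normal space $E_{\tau p}$, and vice versa. Write the orientations of these two sheets as $o_F\wedge\epsilon_1n_1$ and $o_F\wedge\epsilon_2n_2$, with $\epsilon_1,\epsilon_2=\pm1$. Then both $o_F\wedge\epsilon_1n_1\wedge n_2$ and $o_F\wedge\epsilon_2n_2\wedge n_1$ give the orientation of $N$, so $\epsilon_1=(-1)^k\epsilon_2$. It follows that $\varphi_p$ reverses the fibre orientations $\epsilon_1n_1$ and $\epsilon_2n_2$ of the sheets. This is the condition required, because $\Gamma$ runs inwards along one axis and outwards along the other.

The difference $[M_1]-f_*[M]$ is represented by a cycle in $V$. Since $H_m(V)=H_m(F)=0$, the two classes are equal.
\end{proof}

\begin{cor}\label{cor:spin}
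Let $k\ge4$ with $k\equiv0,1\pmod4$, and let $k\le m\le k+3$. If $N$ is spin, then every immersed class in $H_m(N)$ is embedded.
\end{cor}

\begin{proof}
Choose a self-transverse representing immersion. Since $\binom k2$ is even, $a=w_2(\xi)$. As $TF\oplus\xi=g^*TN$ is spin, we have $w_2(\xi)=w_2(F)+w_1(F)^2$. This is the second Wu class of $F$, which vanishes because $\dim F\le3$. Now apply Proposition~\ref{prop:neck}.
\end{proof}

\section{Proof of Theorems A and D}\label{S:AD}

We shall correct immersions using the following classical manifolds. Here $\nu_X$ is the stable normal bundle of $X$, and $\bar w_i=w_i(\nu_X)$.

\begin{lem}\label{lem:X}
Let $r=2^j$ or $r=2^j+1$, with $j\ge2$. There is an oriented $r$-manifold $X_r$ with
\[
\la\bar w_2\bar w_{r-2},[X_r]\ra=\la c_r(\nu_{X_r}),[X_r]\ra=1 .
\]
For odd $r$ it has an orientation-reversing involution.
\end{lem}

\begin{proof}
The two numbers are equal, by Lemma~\ref{lem:c} applied to the map to a point. Put $l=2^{j-1}$, an even number. For $r=2l$ take $X_r=\CP^l$. If $y$ generates its second cohomology, then $\bar w=(1+y^l)\sum_iy^i$, so $\bar w_2\bar w_{r-2}=y^l\neq0$.

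For $r=2l+1$ take the Dold manifold $X_r=(S^1\times\CP^l)/\big((v,z)\sim(-v,\bar z)\big)$. It is orientable because $l$ is even, and $[v,z]\mapsto[\bar v,z]$ reverses its orientation. By \cite{Dold}, its mod $2$ cohomology is $\Z_2[b,y]/(b^2,y^{l+1})$ with $|b|=1$ and $|y|=2$, and $w=(1+b)(1+b+y)^{l+1}$. This equals $(1+y^l)(1+y+by)$, so $\bar w=(1+y^l)\sum_iy^i(1+b)^i$. Hence $\bar w_2=y$ and $\bar w_{r-2}=by^{l-1}$, and their product is non-zero.
\end{proof}

If $h\colon M'\to N$ is a map of an $m$-manifold with $h_*[M']=0$, then $f\sqcup h$ represents the same homology class as $f$, and
\begin{equation}\label{eq:add}
\Phi(f\sqcup h)=\Phi(f)+h_!(w_2w_k),\qquad\Psi(f\sqcup h)=\Psi(f)+h_!(w_2w_{k+1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $f\colon M\imm N$ be a self-transverse immersion representing the class. If $m\le k+1$, Theorem~\ref{thmC} applies directly, so let $m=k+2$ or $k+3$. As $\nu_f$ has rank $k$, we have $\Psi(f)=0$. We look for a map $h$ with $h_*[M']=0$ such that both invariants of $f\sqcup h$ vanish.

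\smallskip\noindent\emph{Case 1: $k+2=2^j$ or $2^j+1$.}
The class $\Phi(f)$ is dual to a mod $2$ homology class of dimension $m-k-2\le1$. Represent this class by a map $Z\to N$, where $Z$ is a union of points or of circles. Let $h$ be the composite $X_{k+2}\times Z\to Z\to N$. It represents zero in $H_m(N)$, since it factors through $Z$.

The pullback of $TN$ to $Z$ is trivial, so $\nu_h$ is stably the pullback of $\nu_{X_{k+2}}$. By Lemma~\ref{lem:X} we get $h_!(w_2w_k)=\Phi(f)$. Also $h_!(w_2w_{k+1})=0$, because $k+3>\dim X_{k+2}$. By \eqref{eq:add}, both invariants of $f\sqcup h$ vanish. Since $k\equiv2,3\pmod4$, Theorem~\ref{thmC} applies with no condition on $N$, and the class is embedded.

\smallskip\noindent\emph{Case 2: $k=2^j$ or $2^j+1$, with $j\ge2$.}
Now $k\equiv0,1\pmod4$. By Corollary~\ref{cor:spin} we may assume that $N$ is not spin, so that Theorem~\ref{thmC} is available. We use the notation of Section~\ref{S:double}, and note that $w_1(F)=w_1(\xi)=k\lambda$ and $w_2(\xi)=a$. Put
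\[
M'=\begin{cases}X_k\times F&\text{if $k$ is even,}\\ X_k\times_{\Z_2}\wt F&\text{if $k$ is odd,}\end{cases}
\]
where $\Z_2$ acts on $X_k$ by the involution of Lemma~\ref{lem:X}. In both cases $M'$ is an orientable $m$-manifold which fibres over $F$ with fibre $X_k$. Orient it, and let $h$ be the composite $M'\to F\to N$. Then $h_*[M']=0$, since $\dim F<m$.

Let $\delta=g_!(1)\in H^{2k}(N;\Z_2)$. The map $h_!$ is integration along the fibre $X_k$ followed by $g_!$, and $\nu_h$ restricts to $\nu_{X_k}$ on each fibre. Hence, by Lemma~\ref{lem:X},
\[
h_!(c_r)=0\quad\text{for } r<k,\qquad h_!(c_k)=\delta .
\]
Lemma~\ref{lem:c} now gives
\begin{align*}
h_!(w_2w_k)&=Sq^2\delta+Sq^1h_!(c_{k+1})+h_!(c_{k+2}),\\
h_!(w_2w_{k+1})&=Sq^3\delta+Sq^2h_!(c_{k+1})+Sq^1h_!(c_{k+2})+h_!(c_{k+3}).
\end{align*}
By \eqref{eq:gysin} and Lemma~\ref{lem:dp}, $Sq^2\delta=g_!(w_2(\xi))=\Phi(f)$. Also $Sq^3\delta=Sq^1Sq^2\delta=0$, because $N$ is orientable and $n\le2k+3$.

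Suppose that $k=2^j$. Then $c_{k+1}=s_{k+1}$, $c_{k+2}=s_{k+2}$ and $c_{k+3}=0$. We have $\nu_h=\nu_{X_k}\times\xi$, and both factors of $M'$ have dimension at most $k$. Additivity therefore gives $s_r(\nu_h)=0$ for $r>k$. Thus $h_!(w_2w_k)=\Phi(f)$ and $h_!(w_2w_{k+1})=0$, as required.

Suppose that $k=2^j+1$. Then $c_{k+1}=s_{k+1}=Sq^1c_k$ and $c_{k+2}=0$. So $h_!(c_{k+1})=Sq^1\delta$, and
\[
h_!(w_2w_k)=\Phi(f),\qquad h_!(w_2w_{k+1})=Sq^2Sq^1\delta+h_!(c_{k+3}).
\]
In particular $\Phi(f\sqcup h)=0$. If $m=k+2$ we are done, since $\Psi$ vanishes for degree reasons. Let $m=k+3$. Then $Sq^1\delta=g_!(\lambda)$, and \eqref{eq:gysin} gives
\[
Sq^2Sq^1\delta=g_!\big(\lambda w_2(\xi)+\lambda^2w_1(\xi)\big)=g_!\big(\lambda a+w_1(F)^3\big)=0,
\]
because $\lambda a=0$ and all Stiefel--Whitney numbers of a $3$-manifold vanish. If $j\ge3$, then $c_{k+3}=s_{k+3}=Sq^1s_{k+2}$ vanishes on the orientable $(k{+}3)$-manifold $M'$, so $\Psi(f\sqcup h)=0$.

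There remains the case $j=2$, where $k=5$ and $m=8$. If $\Psi(f\sqcup h)\neq0$, we add a constant map $X_8\to N$. By Lemma~\ref{lem:X} and \eqref{eq:add}, this changes $\Psi$ by the generator of $H^{13}(N;\Z_2)$. It does not change $\Phi$ or the homology class.

In every case we have found a representing map for which $\Phi$ and $\Psi$ vanish, and Theorem~\ref{thmC} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} and Corollary~\ref{cor:subgroup}]
If $k\le2$, every class is embedded \cite{Thom}. If $k\ge3$ and $m<\mu(k)$, every immersed class is embedded: this is Theorem~\ref{thmD} for exceptional $k$, and follows from Theorem~\ref{thmC} otherwise, since then $m\le k+1$. The immersed classes always form a subgroup, so in these cases the embedded classes do too.

For $k\ge3$ and $m=\mu(k)$, Theorem~\ref{thmB} provides a sum $z\in H_m(N)$ of two embedded classes which is not embedded. Here we use part (1) if $k$ is not exceptional, and part (2) or (3) if it is. For any $l\ge1$, the class $z\times[S^l]\in H_{m+l}(N\times S^l)$ is again a sum of two embedded classes, and so is immersed. As in \cite{CG}, it is not embedded, since a representing submanifold would meet a generic slice $N\times\mathrm{pt}$ in a submanifold representing $z$. This covers all $m\ge\mu(k)$.
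\end{proof}

\end{document}
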